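# Polylogarithmic-depth time evolution of the Tavis–Cummings and quantum Rabi models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variational algorithms can keep the circuit depth of small atom–cavity simulations from growing with time, but they need many measurements and have no a priori error bound. We show that the Tavis–Cummings model can be simulated with a proven error bound, no optimisation and no approximation of the field. The depth is polylogarithmic in the evolution time, the number of atoms $N$, the photon number and the inverse error. The gate count is $N$ times a polylogarithm, and both bounds are optimal in $N$ up to such factors. If the atoms are stored as a collective spin, the gate count is itself polylogarithmic, an exponential improvement in $N$ over fast-forwarding by block diagonalisation. The quantum Rabi model, including its counter-rotating terms, also has a polylogarithmic gate count. These results follow from one theorem: a real symmetric tridiagonal Hamiltonian whose diagonal entries and squared off-diagonal entries are rational functions of the index can be evolved at a cost polylogarithmic in both dimension and time. No closed-form spectrum or spectral gap is assumed.

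## I. Introduction

Two-level systems coupled to a bosonic mode are the simplest models of light–matter interaction, and they are natural targets for quantum simulation. Fitzpatrick, Apel and Muñoz Ramo [1] used the Jaynes–Cummings model (JCM) and the Tavis–Cummings model (TCM) to compare Trotterisation with incremental structured learning (ISL) and variational quantum simulation (VQS). For one or two atoms, with the field replaced by one qubit, they found that the variational circuits keep a roughly constant depth. The price was a large number of circuit evaluations at every time step, and the scaling with system size was left open.

General methods with error guarantees, such as quantum signal processing [2], have a cost at least linear in the evolution time. This is unavoidable for black-box Hamiltonians [3]. Later work on the TCM has concentrated on open, inhomogeneous and lattice versions [4]. Some Hamiltonians can instead be *fast-forwarded* [5], and the methods closest to our problem fall into two families.

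The first family uses block diagonalisation. Gu, Somma and Şahinoğlu [6] fast-forward permutation-invariant spin systems by applying the Schur transform [7] and compiling each block. Their argument also applies to the TCM, at a cost polynomial in the block dimension, which reaches $N+1$.

The second family achieves a cost polylogarithmic in the dimension for operators whose spectrum is known in closed form. It includes the Hermite transform and its application to the JCM [8], large representations of $SU(n)$ [9], and several classical orthogonal polynomial transforms [10–12]. It has recently produced a Schur transform of polylogarithmic depth [11]. In a related direction, Apel and Şahinoğlu [13] fast-forward fermion-boson interactions with the polaron transform.

The TCM and the Rabi model have large blocks, and their energies are known only implicitly, through Bethe equations [14] or the zeros of a transcendental function [15]. To our knowledge, no circuit polylogarithmic in both time and block dimension was known for either model. We construct such circuits for a class of tridiagonal Hamiltonians that contains both.

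The construction builds on several existing ideas. Its recursion is that of the classical divide-and-conquer eigensolver [16]. Dyadic splittings were used to block-encode kernel matrices in Ref. [17], and a block encoding with logarithmic normalisation underlies the Hahn transform of Sethi and Bao (see Sec. 1.4 of Ref. [11]). We separate eigenvalues by an averaging argument of Wegner's type [18]. Our classical subroutine uses discrete WKB and Riccati phase-function ideas [19]. What we add is a proof that every merge of the eigensolver has a polylogarithmic circuit, and that all the numbers in that circuit can be computed in polylogarithmic time.

Section II reduces the models to tridiagonal form and fixes the encoding. Section III gives the algorithm, and Section IV applies it and compares costs. Section V discusses its limitations. The appendices contain further consequences and the proofs for the classical subroutines.

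## II. System description

We set $\hbar=1$. The field frequency $\omega_c>0$, the atomic frequency $\omega_a$ and the coupling $g\ge0$ are rationals of at most $\ell_0$ bits. Resonance is not assumed. The photon number is $\hat n=\hat b^\dagger\hat b$.

A *chain* is a real symmetric tridiagonal matrix $J$ on sites $0,\dots,D-1$, with

$$J_{kk}=a_k,\qquad J_{k-1,k}=h_k\ge0,\qquad \beta_k=h_k^2 .$$

We call it a *rational chain of size $\ell$* if $D\le2^\ell$ and there is a period $q\le\ell$ with the following property. On each residue class of $k$ modulo $q$, both $a_k$ and $\beta_k$ are given as ratios of integer polynomials in $k$. These polynomials have degree at most $\ell$ and $\ell$-bit coefficients, and the denominators do not vanish where they are used. In particular $\|J\|\le2^{\mathrm{poly}(\ell)}$.

### A. Quantum Rabi model

The Hamiltonian

$$H_R=\omega_c\hat n+\tfrac12\omega_a\hat\sigma_z+g\hat\sigma_x(\hat b+\hat b^\dagger)$$

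conserves the parity $P=\hat\sigma_z(-1)^{\hat n}$. At fixed $P=\pm1$, the states are labelled by the photon number $k$, and

$$a_k=\omega_ck+\tfrac12P(-1)^k\omega_a,\qquad \beta_k=g^2k. \tag{1}$$

Any truncation is therefore a rational chain of period two. Dropping the counter-rotating terms gives the JCM.

### B. Tavis–Cummings model

For $N$ atoms with collective spin operators $\hat S_z,\hat S_\pm$,

$$H_{TC}=\omega_c\hat n+\omega_a\hat S_z+g(\hat b\hat S_++\hat b^\dagger\hat S_-).$$

Consider a spin multiplet $|S,m\rangle$ together with $n$ photons, and put $k=S+m$. Both $S$ and $X=n+k$ are conserved. The block with given $S$ and $X$ has $D=\min(2S,X)+1$ sites and

$$a_k=\omega_c(X-k)+\omega_a(k-S),\qquad \beta_k=g^2k(2S-k+1)(X-k+1). \tag{2}$$

This is a rational chain of period one.

### C. Qubit encoding

The photon number is stored in binary. The input is any state with fewer than $\Lambda$ photons, and the register is large enough to hold the photons emitted later. The atoms are stored either one per qubit, or in a *collective register* that holds $2S\le N$ and $2m$ in binary.

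Circuits consist of one- and two-qubit gates with unrestricted connectivity. A circuit $\mathcal C$ implements $W$ *with error* $\epsilon$ if

$$\|\mathcal C(\psi\otimes|0\rangle)-(W\psi)\otimes|0\rangle\|\le\epsilon$$

for every allowed unit vector $\psi$. These errors add under composition. We take $0<\epsilon\le1/2$ throughout.

## III. Time evolution method

**Theorem 1.** *For every rational chain $J$ of size $\ell$ and every real $t$, the operator $e^{-iJt}$ can be implemented with error $\epsilon$ using*

$$\mathrm{poly}\big(\ell,\log(1+|t|),\log(1/\epsilon)\big)$$

*gates. The circuit can be generated classically in time of the same form. The description of $J$ may be supplied in a quantum register.*

For an interval of sites $I=[x,y]$, let $J_I$ be the corresponding principal submatrix, and put

$$\chi_I(z)=\det(z-J_I),\qquad G_I(z)=(z-J_I)^{-1}.$$

When all $h_k>0$, the eigenvalues of $J_I$ are simple and its eigenvectors do not vanish at either end. We rank the eigenvalues in increasing order from zero, and take each eigenvector to be positive at its first site.

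The algorithm converts the eigenbases of two adjacent intervals into the eigenbasis of their union. It does so for all intervals of one dyadic length in superposition, so at most $\ell$ such steps diagonalise $J$.

### A. Separating the eigenvalues

A chain can have gaps that are exponentially small in $D$, which $\mathrm{poly}(\ell)$ bits cannot resolve. We remove them with a weak linear potential. Call a chain *$\gamma$-separated* if all $h_k>0$ and, for every interval $I$, the eigenvalues of $J_I$ are at least $\gamma$ apart.

**Lemma 1.** *Let all $h_k>0$ and let $K=\mathrm{diag}(0,1,\dots,D-1)$. Then $J+sK$ is $\gamma$-separated for all but at most $2D^5$ values $s\in\gamma\mathbb Z$.*

*Proof.* Fix adjacent intervals $[x,k]$ and $[k+1,y]$, and an eigenvalue rank in each. When $s$ grows by $\gamma$, Weyl's inequalities show that the left eigenvalue grows by at most $k\gamma$ and the right one by at least $(k+1)\gamma$. They are therefore closer than $\gamma$ for at most two values of $s$. There are at most $D^5$ choices of intervals and ranks. Exclude all the corresponding values of $s$.

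For any remaining $s$, let $\lambda<\lambda'$ be consecutive eigenvalues on $[x,y]$. By Cauchy interlacing, deleting any one site leaves an eigenvalue in $[\lambda,\lambda']$, belonging to the part on its left or the part on its right. For the site $x$ it belongs to the right part, and for $y$ to the left part.

Let $k<y$ be the last site whose right part $[k+1,y]$ has such an eigenvalue. Deleting $k+1$ then shows that $[x,k]$ has one too. These two intervals are adjacent, so $\lambda'-\lambda\ge\gamma$. ∎

### B. Spectral data

A quantity is *efficiently computable* if a deterministic classical algorithm returns it to within $2^{-p}$ in time polynomial in $p$ and the input length. For separated chains, the input length includes $\log(1/\gamma)$.

**Lemma 2.** *Let $J$ be a rational chain with all $h_k>0$, let $I$ be an interval, and let $z$ be a complex rational with $\operatorname{Im}z>0$. Then $\chi_I(z)$ can be computed in floating point, with relative error $2^{-p}$, in time polynomial in $\ell$, $p$ and the bit length of $z$.*

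The recurrence for $\chi_I$ has up to $2^\ell$ steps. Appendix B proves the lemma by covering them with polynomially many long pieces.

Now split $I=[x,y]$ into halves $L=[x,k]$ and $R=[k+1,y]$, not necessarily of equal length. Let $(\lambda_j,\psi_j)$ be the eigenpairs of $J_I$. Let $(d_i,\phi_i)$ be those of $J_L$, followed by those of $J_R$. The *merge matrix* is the orthogonal matrix

$$U_{ij}=\langle\phi_i|\psi_j\rangle .$$

**Lemma 3.** *For a $\gamma$-separated rational chain, the following are efficiently computable from the interval and the indices: $\lambda_j$, the partial sums $\sum_{j'<j}\psi_{j'}(n)^2$ at any site $n\in I$, and $U_{ij}$.*

The proof is in Appendix C.

### C. Merging two eigenbases

**Lemma 4.** *For a $\gamma$-separated rational chain, $U$ can be implemented with error $\delta$ using $\mathrm{poly}(\ell,\log(1/\gamma),\log(1/\delta))$ gates, controlled on the chain and the intervals.*

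*Proof.* We describe the rows that belong to $L$. Those of $R$ are treated in the same way, with the sites $k$ and $k+1$ exchanged.

Put $h=h_{k+1}$, $u_i=\phi_i(k)$ and $v_j=\psi_j(k+1)$. Since $J_I\phi_i=d_i\phi_i+hu_i|k+1\rangle$,

$$(\lambda_j-d_i)U_{ij}=h\,u_iv_j. \tag{3}$$

We split $U$ according to the size of $\lambda_j-d_i$, and use its orthogonality to show that each part has a block encoding with constant normalisation.

*Types and tiles.* Let $w_0=\gamma/4$, and fix computed values $\tilde d_i,\tilde\lambda_j$ with errors at most $w_0/4$. Consider the widths $w=w_0,2w_0,4w_0,\dots$, continuing until $w>\|J\|+w_0$. For each width define the offset

$$o_w(i,j)=\lfloor\tilde\lambda_j/w\rfloor-\lfloor\tilde d_i/w\rfloor .$$

At the largest width, $|o_w|\le1$. Assign to the pair $(i,j)$ the largest $w$ for which $|o_w|\ge2$. Then $|o_w|\in\{2,3\}$, because $|o_{2w}|\le1$. If there is no such width, assign $w_0$.

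The *type* of the pair consists of its width $w$, its offset $o$ at that width, and the half to which $i$ belongs. The number $n_{\rm t}$ of types is polynomial in $\ell$ and $\log(1/\gamma)$. We pad it to a power of two with empty types.

For a fixed type, a *tile* is a rectangle $A\times B$. Here $A$ is the set of rows in one bin $[nw,(n+1)w)$, and $B$ is the set of columns in the bin $o$ places further on. A row or a column determines its tile. Both $A$ and $B$ are ranges of consecutive indices and can be found by binary search.

*A bound on each tile.* If $|o|\ge2$, all the differences $\lambda_j-d_i$ in the tile have the same sign, and their moduli lie in $[w/2,9w/2]$. Write $u_A,v_B$ for the restrictions of $u,v$. From $\|U\|=1$ and Eq. (3),

$$\|u_A\|\|v_B\|\ge\Big|\sum_{i\in A,\,j\in B}u_iU_{ij}v_j\Big|\ge\frac{2h}{9w}\|u_A\|^2\|v_B\|^2 .$$

Hence

$$h\|u_A\|\|v_B\|\le 9w/2. \tag{4}$$

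*Regularised weights.* Some $u_i,v_j$ may be too small to compute with relative accuracy. Choose $\tau>0$, of polynomial bit length, with $D\tau\le1$ and $\|J\|\sqrt{15D\tau}\le w_0/2$. Compute $\sum_{i'<i}u_{i'}^2$ to within $\tau/2$ and add $2i\tau$. Define $\bar u_i^2$ as the difference of consecutive results, so that

$$u_i^2+\tau\le\bar u_i^2\le u_i^2+3\tau .$$

Sums of $\bar u_i^2$ over ranges are now exactly computable. Take $\bar u_i>0$, and define $\bar v_j$ likewise. For pairs of the given type, put

$$c_{ij}=U_{ij}\frac{\|\bar u_A\|\,\|\bar v_B\|}{\bar u_i\bar v_j},$$

and put $c_{ij}=0$ for all other register values. These numbers are efficiently computable, since $\bar u_i\bar v_j\ge\tau$.

If $|o|\ge2$, we have $\|\bar u_A\|^2\|\bar v_B\|^2\le\|u_A\|^2\|v_B\|^2+15D\tau$. Equation (4) gives $h\|\bar u_A\|\|\bar v_B\|\le5w$, and Eq. (3) then gives $|c_{ij}|\le10$. If $|o|\le1$, then $w=w_0$ and separation leaves a single entry in the tile, so $|c_{ij}|=|U_{ij}|\le1$.

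*The circuit.* For a given type and input $|j\rangle$, apply four operations.

1. Prepare $\sum_{i\in A}\bar u_i|i\rangle/\|\bar u_A\|$ in a second register, where $A$ is determined by $j$.
2. Rotate a flag qubit so that its amplitude on $|0\rangle$ is $c_{ij}/20$.
3. Controlled on $i$, apply to the first register the inverse of the preparation of $\sum_{j\in B}\bar v_j|j\rangle/\|\bar v_B\|$, where $B$ is determined by $i$.
4. Swap the two registers.

A preparation is skipped if its range is empty or its control index is invalid. Otherwise it takes one rotation per bit, with angles given by ratios of range sums [20].

The amplitude from $|j\rangle$ to $|i\rangle$, with the ancillas in $|0\rangle$ before and after, is $U_{ij}/20$ for pairs of the given type and zero for all others. Preparing and unpreparing a uniform superposition of types [21] therefore gives the block $U/(20n_{\rm t})$. One further rotation reduces this to $U\sin\vartheta$, where $\vartheta=\pi/(4r+2)$ for an integer $r=O(n_{\rm t})$.

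Oblivious amplitude amplification [22] turns a block $U\sin\vartheta$, with $U$ unitary, into $U\sin((2r+1)\vartheta)$. It uses $2r+1$ calls to the circuit or its inverse, together with reflections on the ancillas. With exact angles we thus obtain $U$ exactly.

There are polynomially many rotations, and Lemma 3 makes each angle efficiently computable. Computing each angle reversibly to sufficient precision, and uncomputing it after use, gives total error $\delta$. ∎

### D. The full circuit

*Proof of Theorem 1.* Choose powers of two $s_0$ and $n_s$, of polynomial bit length, such that

$$(D+2)(1+|t|)s_0\le\epsilon/4,\qquad n_s\ge32D^5/\epsilon^2,$$

and put $\gamma=s_0/n_s$. For $s\in\{0,\gamma,\dots,(n_s-1)\gamma\}$, let $J_s$ have coefficients $a_k+sk$ and $\beta_k+s_0^2$. This is a rational chain of polynomial size with positive hoppings. Also $\|J_s-J\|\le(D+2)s_0$, so the two evolutions differ by at most $\epsilon/4$. By Lemma 1, $J_s$ is $\gamma$-separated except for a fraction $\epsilon^2/16$ of the values of $s$.

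Suppose $J_s$ is separated. Represent the eigenvector of rank $j$ on $[x,y]$ by the label $|x+j\rangle$. For intervals of one site, this is the input encoding.

At level $e=1,\dots,\ell$, the high bits of the label specify a dyadic interval of length $2^e$, which we intersect with $[0,D-1]$. Controlled on these bits, apply $U^{\mathsf T}$ to the low $e$ bits, using the inverse circuit of Lemma 4. Do nothing if the right half is empty.

After the last level, the register holds the rank of an eigenvector of $J_s$. Compute $\lambda_j$, apply the phase $e^{-i\lambda_jt}$, uncompute $\lambda_j$ and undo the levels. Giving each of these $2\ell+1$ stages error $\epsilon/(8\ell+4)$ implements $e^{-iJt}$ with error $\epsilon/2$.

We do not need to identify a good $s$. Prepare $s$ in uniform superposition with Hadamard gates, run the circuit controlled on $s$, and apply the Hadamard gates again. Every classical subroutine is stopped after a fixed number of steps, so the circuit is unitary for the exceptional $s$ as well, with error at most 2. Different values of $s$ are orthogonal. The squared error is therefore at most

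$$(\epsilon/2)^2+4\cdot\epsilon^2/16<\epsilon^2 .$$

All precisions can be fixed from the bounds on $D$ and $\|J\|$ in terms of $\ell$. One circuit thus serves all chains of size $\ell$, and it uses their description only as a control. ∎

## IV. Results

We write

$$\mathcal L=\ell_0+\log_2\frac{2N\Lambda(1+|t|)}{\epsilon},$$

with $N=1$ for the Rabi model.

### A. Rabi model results

**Theorem 2.** *On inputs with fewer than $\Lambda$ photons, the untruncated evolution $e^{-iH_Rt}$ can be implemented with error $\epsilon$ using $\mathrm{poly}(\mathcal L)$ gates.*

*Proof.* Let $H_D$ be the compression of $H_R$ to $n<D$, where $D\ge\max(\Lambda,2)$. Put $C_0=|\omega_a|/2+\omega_c/2+2g^2/\omega_c$. Since $2g\sqrt{n+1}\le\omega_c(n+1)/2+2g^2/\omega_c$, every unit vector $\varphi$ in the truncated space satisfies

$$\|(H_D-\omega_c\hat n)\varphi\|\le\tfrac12\omega_c\|\hat n\varphi\|+C_0 .$$

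The norm $\|H_D\varphi\|$ is conserved under $H_D$. Applying the bound initially and at a later time shows that, at all times,

$$\|\hat n\varphi\|\le\Lambda':=3\Lambda+4C_0/\omega_c .$$

The component with $n=D-1$ thus has norm at most $\Lambda'/(D-1)$. Only this component couples out of the truncated space, and it does so with strength $g\sqrt D$. Duhamel's formula gives

$$\|(e^{-iH_Rt}-e^{-iH_Dt})\psi\|\le2g|t|\Lambda'/\sqrt D .$$

This is at most $\epsilon/2$ for some $D$ with $\log D=O(\mathcal L)$. A CNOT from the lowest photon bit to the atom writes the parity into the atom qubit. Apply Theorem 1 to Eq. (1) with error $\epsilon/2$, controlled on that qubit, and undo the CNOT. ∎

### B. TCM results

The qubit Schur transform maps $N$ qubits to registers $|S,m\rangle$ and a multiplicity label. In this basis the collective spin operators act by the standard spin-$S$ matrices and leave the label unchanged. The transform can be implemented with error $\epsilon$ in depth $\mathrm{poly}(\log(N+1),\log(1/\epsilon))$, with a gate count $N$ times such a polynomial [11, Theorem 1.3]. Appendix A also derives this fact from our construction.

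**Theorem 3.** *On inputs with fewer than $\Lambda$ photons and any atomic state, $e^{-iH_{TC}t}$ can be implemented with error $\epsilon$*

*(a) using $\mathrm{poly}(\mathcal L)$ gates, if the atoms are stored in a collective register;*

*(b) in depth $\mathrm{poly}(\mathcal L)$ using $N\,\mathrm{poly}(\mathcal L)$ gates, if each atom has its own qubit.*

*Proof.* For (a), reversibly replace $(S,m,n)$ by $(S,X,k)$. We have $X<\Lambda+N$, so no truncation of the field is needed. From $S$ and $X$, compute the description of the chain (2), which has size $O(\mathcal L)$. Apply Theorem 1 to the register $k$, and undo the arithmetic.

For (b), place this circuit between the Schur transform and its inverse, giving each of the three parts error $\epsilon/3$. ∎

**Proposition 4.** *Let $\omega_a=\omega_c$, $g>0$ and $t=\pi/(2g\sqrt N)$. With one qubit per atom, any circuit for $e^{-iH_{TC}t}$ with error at most $1/2$ has depth at least $\log_2(N/2)$ and at least $N/2-1$ two-qubit gates.*

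*Proof.* Start with the field in the vacuum. If all atoms are in the ground state, no photon appears. If they share one excitation symmetrically, there is exactly one photon at time $t$. The lowest photon bit of the output is wrong with probability at most $1/4$ in each case, so its two distributions differ by at least $1/2$.

Suppose the backward light cone of this bit contains $N'$ atoms. The two inputs, reduced to these atoms, have trace distance $N'/N$. Hence $N'\ge N/2$. Each layer at most doubles the light cone, and each gate adds at most one qubit to it. ∎

### C. Cost comparison

**Table I.** Costs for the closed TCM with identical atoms.

| Method | Depth, one qubit per atom | Gates, one qubit per atom | Gates, collective register |
|---|---|---|---|
| Trotterisation, signal processing [1, 2] | at least linear in $t$ | at least linear in $t$ | at least linear in $t$ |
| ISL, VQS [1] | roughly constant in $t$, observed for $N\le2$ | no general bound | not studied |
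| Block diagonalisation [6] | $\mathrm{poly}(N,\mathcal L)$ | $\mathrm{poly}(N,\mathcal L)$ | $\mathrm{poly}(N,\mathcal L)$ |
| Theorem 3 | $\mathrm{poly}(\mathcal L)$ | $N\,\mathrm{poly}(\mathcal L)$ | $\mathrm{poly}(\mathcal L)$ |
| Lower bound | $\log_2(N/2)$ | $N/2-1$ | |

*Circuit depth.* The parallel Schur transform [11] does not by itself give Theorem 3. It leaves blocks of dimension up to $N+1$, and compiling one of them as a generic unitary takes of order $N^2$ gates. Theorem 1 replaces this cost by a polylogarithm.

*Number of circuit evaluations.* For two atoms, Ref. [1] reports about $5\times10^6$ evaluations per time step for ISL and $3\times10^5$ for VQS. Our circuit produces the state at time $t$ in one run. Repetitions are needed only to estimate observables.

*Ansatz and classical routines.* There is no ansatz, and the circuit is the same for all allowed inputs. The classical work consists of deterministic arithmetic, whose reversible execution is included in the gate counts.

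## V. Discussion and conclusions

The TCM can be evolved in depth polylogarithmic in time, atom number, photon number and inverse error, with a nearly optimal number of gates. The same method treats the Rabi model at any coupling strength. It uses neither the Bethe ansatz nor any special-function identity, only the tridiagonal form of the blocks and the rational dependence of their coefficients on the index.

These results are asymptotic. We have not optimised the degree of the polynomial in Theorem 1, and the nested arithmetic makes it large. The circuits are intended for fault-tolerant machines and will not compete with direct compilation on the two- and three-qubit examples of Ref. [1].

The method does not cover unequal couplings, cavity loss, or the many-atom model with counter-rotating terms. Two natural next steps are to lower the exponent and to extend Theorem 1 to wider bands, which would include the biased Rabi model.

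## Appendix A: Further models and transforms

### 1. Other Hamiltonians

Adding a polynomial of fixed degree in $\hat n$ and $\hat S_z$, such as a Kerr term or a Stark shift, changes only $a_k$ in Eq. (2). Theorem 3 is therefore unchanged. Its proof also applies to the Lipkin–Meshkov–Glick Hamiltonian $A\hat S_z+B\hat S_x^2+C\hat S_y^2$. At fixed $S$ and fixed parity of $S+m$, this is a chain with polynomial $a_k$ and $\beta_k$, after conjugation by $(-1)^k$ if $B<C$.

### 2. Eigenbasis transforms

**Corollary 5.** *Let $J$ be a rational chain of size $\ell$, with all $h_k>0$ and eigenvalue gaps at least $\Delta\in(0,1]$. Then $|j\rangle\mapsto\psi_j$ can be implemented with error $\epsilon$ using $\mathrm{poly}(\ell,\log(1/\Delta),\log(1/\epsilon))$ gates.*

*Proof.* In Sec. III D, choose $s_0$ so that $\|J_s-J\|\le\epsilon\Delta/(8\sqrt D)$. Along the segment from $J$ to $J_s$, the gaps stay above $\Delta/2$ and the hoppings stay positive. The first component of an eigenvector never vanishes there, so our sign convention is continuous.

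By first-order perturbation theory along the segment, each eigenvector moves by at most $2\|J_s-J\|/\Delta$. The eigenvector matrix thus moves by at most $\epsilon/4$. Run only the inverse levels of Sec. III D, with $s$ in superposition as before. ∎

This recovers the Clebsch–Gordan transform of Ref. [11]. For two spins at fixed $m=m_1+m_2$, the total spin squared is a chain in $m_1$ with

$$a=S_1(S_1+1)+S_2(S_2+1)+2m_1m_2,$$

$$\beta=(S_1+m_1)(S_1-m_1+1)(S_2-m_2)(S_2+m_2+1).$$

Its gaps are at least 2. If the sites are ordered by decreasing $m_1$, our sign convention is that of Condon and Shortley. Coupling the atoms along a balanced tree, as in Ref. [11], takes $N-1$ such transforms in $\lceil\log_2N\rceil$ layers. The intermediate spins form the multiplicity label needed in Theorem 3.

## Appendix B: Computing the determinants

We prove Lemma 2. Put $\eta=\operatorname{Im}z$. Call a quantity *moderate* if its modulus or norm is at most $2^{\mathrm{poly}}$, where the polynomial depends on $\ell$ and the bit length of $z$ but not on the requested precision. Thus $D$, $\|J\|$ and $1/\eta$ are moderate. The notation $O^*(\cdot)$ hides a moderate factor.

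### 1. Stability of transfer-matrix products

Set $\beta_0=1$ and define

$$T_k=\begin{pmatrix}z-a_k&-\beta_k\\1&0\end{pmatrix}.$$

The three-term recurrence for determinants gives

$$T_I:=T_y\cdots T_x=\begin{pmatrix}\chi_{[x,y]}&-\beta_x\chi_{[x+1,y]}\\ \chi_{[x,y-1]}&-\beta_x\chi_{[x+1,y-1]}\end{pmatrix}, \tag{B1}$$

with the conventions $\chi_{[x,x-1]}=1$ and $\chi_{[x,x-2]}=0$.

Removing an end site multiplies $\chi_I$ by a diagonal entry of $G_I$, whose modulus is at most $1/\eta$. Hence

$$|\chi_I|\le\|T_I\|\le(1+\beta_x/\eta)(1+1/\eta)|\chi_I| .$$

If $I$ is split into $L$ and $R$, then $V=J_I-J_L\oplus J_R$ has rank two, and

$$|\chi_L\chi_R/\chi_I|=|\det(1+VG_I)|\le(1+\|J\|/\eta)^2 .$$

There is therefore a moderate $\kappa\ge1$ such that $\|T_R\|\|T_L\|\le\kappa\|T_I\|$ for all adjacent intervals.

Now split $I$ into consecutive intervals $I_1,I_2,\dots$, and let $Y_i=T_{I_i}\cdots T_{I_1}$. Suppose $\tilde Y_0=1$ and

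$$\tilde Y_i=T_{I_i}\tilde Y_{i-1}+E_i,\qquad \|E_i\|\le\delta\|T_{I_i}\|\|\tilde Y_{i-1}\|,$$

where $2D\kappa^2\delta\le1$. Then

$$\|\tilde Y_i-Y_i\|\le2D\kappa^2\delta\,\|Y_i\|. \tag{B2}$$

Indeed, $\tilde Y_i-Y_i=\sum_{j\le i}T_{I_i}\cdots T_{I_{j+1}}E_j$. By induction $\|\tilde Y_{j-1}\|\le2\|Y_{j-1}\|$, so each of the at most $D$ terms has norm at most $2\kappa^2\delta\|Y_i\|$.

It now suffices to do the following for a precision parameter $m\ge4$. We cut $I$ into polynomially many pieces, and compute the transfer matrix of each piece with relative error $O^*(2^{-m})$.

### 2. Normal form

Let $M(n)=T_{qn+q-1}\cdots T_{qn}$. Its entries are rational functions of $n$, of polynomial degree and bit length. We multiply directly the period $n=0$, any incomplete periods at the ends of $I$, and the whole product if $D<3q$.

Put $B=M_{12}$ and define

$$\alpha(n)=\frac{[M(n)M(n-1)]_{12}}{2B(n-1)},\qquad 1-Q(n)=\frac{B(n+1)\det M(n)}{B(n)\alpha(n)\alpha(n+1)} .$$

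None of $B$, $\alpha$ and $1-Q$ vanishes identically. This follows from Eq. (B1), because $\beta_k>0$ and no $\chi_I$ has a non-real zero. With

$$\Gamma=\begin{pmatrix}M_{11}/\alpha&B/\alpha\\1&0\end{pmatrix},\qquad C=\begin{pmatrix}2&Q-1\\1&0\end{pmatrix},$$

direct multiplication gives

$$\Gamma(n+1)M(n)=\alpha(n)C(n)\Gamma(n). \tag{B3}$$

Consider $\alpha$, $Q$, $1-Q$, the entries of $M$, and their shifts by $n\mapsto n+1$. Let $Z\subset\mathbb C$ be the set of zeros and poles of those that are not identically zero. Let $\nu\ge1$ be a polynomial bound on their number, counted with multiplicity.

At an integer $n\in[0,D]\setminus Z$, these functions take nonzero complex rational values of polynomial bit length. Their values and reciprocals are thus moderate, and so are $\Gamma(n)^{\pm1}$ and $\Gamma(n+1)^{\pm1}$.

### 3. Choosing the pieces

The points of $Z$ can be located to unit accuracy in polynomial time [23]. Let $c$ be the next period to be treated. Compute an integer $\rho\ge0$ with

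$$\min(D,\operatorname{dist}(c,Z)-3)\le\rho\le\min(D,\operatorname{dist}(c,Z)),$$

and put $r_0=\rho/(300\nu)$. If $r_0<10^4m^2$, the piece is the single period $c$, which we multiply directly. This happens $O(\nu^2m^2)$ times.

Otherwise let $\sigma=\sqrt{Q(c)}$, with $\operatorname{Re}\sigma\ge0$, and set

$$r=\begin{cases}r_0,&|\sigma|r_0\ge200m\quad\text{(case I)},\\ r_0/(4000m),&|\sigma|r_0<200m\quad\text{(case II)}.\end{cases}$$

In both cases $r\ge2(m+1)$. The piece consists of the periods $c\le n<c'$, where $c'=c+\lfloor r/2\rfloor$, shortened if it reaches the end of $I$.

An unshortened piece has length $\Omega(\rho/(\nu m))$. Only $O(\nu m)$ pieces can therefore start in a given dyadic range of distances from a given nearest point of $Z$, and only $O(\nu m)$ can have $\rho=D$. There are $O(\nu^2m\log D)$ such pieces in all.

On a piece, use the variable $\xi=(n-c)/r$. For a power series $f$ in $\xi$, let $\|f\|$ be the sum of the moduli of its coefficients, and let $[f]$ be its truncation to degree $m$. This norm is submultiplicative, and

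$$|f-[f]|\le2^{-m}\|f\|\qquad\text{for }|\xi|\le1/2. \tag{B4}$$

Let $F$ be $\alpha$, $1-Q$ or $Q$, omitting the last if it is identically zero. Factoring $F$ into linear terms gives

$$\|\log(F/F(c))\|\le2\nu r/\rho\le1/150,\qquad \|F/F(c)-1\|\le1/100. \tag{B5}$$

Let $\nabla f(n)=f(n+1)-f(n)$, so that $\nabla=e^{\partial_\xi/r}-1$. On polynomials of degree at most $m$ we have $\|\partial_\xi\|\le m$, and hence $\|\nabla\|\le2m/r$.

We can also write $\nabla=\mathcal E\,\partial_\xi/r$, where $\mathcal E=\sum_{i\ge0}(\partial_\xi/r)^i/(i+1)!$. On polynomials of degree at most $m+1$, $\|\mathcal E-1\|\le1/2$. On that space $\nabla$ therefore has the right inverse

$$\nabla^{-1}f=r\int_0^\xi\mathcal E^{-1}f,\qquad \|\nabla^{-1}\|\le2r .$$

### 4. Solving the recurrence on a piece

We construct a matrix $W(n)$, with $W^{\pm1}$ moderate, and a diagonal matrix $\mu(n)$ such that

$$C(n)W(n)=W(n+1)\mu(n)+O^*(2^{-m}),\qquad c\le n<c'. \tag{B6}$$

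*Case I.* For any function $w$, the vector

$$C(n)\binom{1+w(n)}{1}-(1+w(n))\binom{1+w(n+1)}{1}$$

has second component zero and first component

$$Q-\nabla w-w(n)w(n+1). \tag{B7}$$

Write $Q=\sigma^2(1+\zeta)$, so that $\|\zeta\|\le1/100$. Set $w_\pm=\pm\sigma(1+v_\pm)$, where $v_\pm$ solves

$$v=\tfrac12\big[\zeta-v^2-(1\pm\sigma^{-1}+v)\nabla v\big] \tag{B8}$$

among polynomials of degree at most $m$. The square brackets denote truncation.

In this case both $\|\nabla\|$ and $\|\nabla\|/|\sigma|$ are at most $1/100$. The right side of Eq. (B8) therefore maps the ball $\|v\|\le1/100$ into itself, with Lipschitz constant below $1/10$. A solution exists, and iteration converges to it geometrically.

At this solution, expression (B7) equals $\sigma^2$ times the tail discarded by the brackets. By Eq. (B4), its modulus is at most $|\sigma|^22^{-m}$. Take

$$W=\begin{pmatrix}1+w_+&1+w_-\\1&1\end{pmatrix}.$$

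Then $|\det W|\ge|\sigma|\ge1/D$, and Eq. (B6) holds with the diagonal entries $1+w_\pm$.

The first entry factors as

$$\mu_1=1+w_+=(1+\sigma)\Big(1+\frac{\sigma v_+}{1+\sigma}\Big).$$

Since $\operatorname{Re}\sigma\ge0$, we have $|\mu_1|\ge0.99$, and $\log\mu_1$ is a constant plus a series of norm below 1. The entry $1+w_-$ may be close to zero, so we replace it by

$$\mu_2(n)=\frac{(1-Q(n))\det W(n)}{\mu_1(n)\det W(n+1)}. \tag{B9}$$

Taking determinants in Eq. (B6) shows that $\mu_2=1+w_-+O^*(2^{-m})$. Equation (B6) thus remains valid.

*Case II.* Here $|\sigma|r\le1/20$, so $r^2\|Q\|\le1.01/400$. The linear map $f\mapsto\nabla^{-2}[Qf]$ has norm at most $0.0101$ on polynomials of degree at most $m+2$. Iteration therefore solves

$$f_1=1+\nabla^{-2}[Qf_1],\qquad f_2=\xi+\nabla^{-2}[Qf_2].$$

Each of $f_1-1$, $f_2-\xi$, $r\nabla f_1$ and $r\nabla f_2-1$ has norm below $1/50$. Take $\mu=1$ and

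$$W(n)=\begin{pmatrix}f_1(n+1)&f_2(n+1)\\f_1(n)&f_2(n)\end{pmatrix}.$$

Then $|\det W|=|f_1\nabla f_2-f_2\nabla f_1|\ge1/(2r)$. Equation (B6) follows from $\nabla^2f_i=[Qf_i]$ and Eq. (B4).

### 5. Evaluating the product

By Eqs. (B3) and (B6),

$$\tilde M(n):=\alpha(n)\Gamma(n+1)^{-1}W(n+1)\mu(n)W(n)^{-1}\Gamma(n)=M(n)+O^*(2^{-m}).$$

Since $\|M(n)\|\ge\eta^q$, the relative error is also $O^*(2^{-m})$. By Eq. (B2), the product of the $\tilde M(n)$ approximates the transfer matrix of the piece with relative error $O^*(2^{-m})$. This product telescopes to

$$\Gamma(c')^{-1}W(c')\Big(\prod_{n=c}^{c'-1}\alpha(n)\mu(n)\Big)W(c)^{-1}\Gamma(c). \tag{B10}$$

The determinants in Eq. (B9) telescope as well. Only the products of $\alpha$, $1-Q$ and $\mu_1$ remain. The logarithm of each is a constant plus a series of norm at most 1. Truncate this series at degree $m$, sum it with $\nabla^{-1}$ and exponentiate. The relative error is $O(D2^{-m})$, and the binary exponent of the result has polynomially many bits.

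These calculations need $O(m)$ iterations of a contraction, arithmetic on polynomials of degree $O(m)$, and elementary functions. They can be done to accuracy $2^{-m}$ in polynomial time. An error in $v_\pm$ or $f_i$ is amplified by at most a moderate factor in $W^{\pm1}$ and in the summed logarithms. The outer factors of Eq. (B10) and their inverses are moderate, so the piece is obtained with relative error $O^*(2^{-m})$.

Finally, multiply the pieces in floating point. Equation (B2) covers both their errors and the rounding. Because $\|T_I\|/|\chi_I|$ is moderate, the upper left entry gives $\chi_I$ with relative error $O^*(2^{-m})$. No moderate factor depends on $m$, so taking $m=p+\mathrm{poly}$ proves Lemma 2. ∎

## Appendix C: Computing the spectral data

We prove Lemma 3.

### 1. Eigenvalues and partial sums

Cramer's rule gives

$$G_I(z)_{nn}=\chi_{[x,n-1]}(z)\,\chi_{[n+1,y]}(z)/\chi_I(z).$$

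For $\operatorname{Im}z\ge\eta$ and $0<\delta\le\eta/D$, we also have

$$\frac{\chi_I(z+\delta)}{\chi_I(z)}=\prod_j\Big(1+\frac{\delta}{z-\lambda_j}\Big)=1+\delta\operatorname{Tr}G_I(z)+O\big((\delta D/\eta)^2\big).$$

By Lemma 2, the function $f(z)=\sum_jc_j/(z-\lambda_j)$ is therefore efficiently computable, both for $c_j=\psi_j(n)^2$ and for $c_j=1$. In each case $\sum_jc_j$ is known. Define

$$F(E)=\frac12\sum_jc_j+\frac1\pi\int_\eta^\infty\operatorname{Re}f(E+is)\,ds=\sum_jc_j\Big(\frac12+\frac1\pi\arctan\frac{E-\lambda_j}{\eta}\Big). \tag{C1}$$

The part of the integral beyond $s=Y$ is at most $D(|E|+\|J\|)/Y$. Split the rest into dyadic segments $[s_1,2s_1]$. On each segment, the integrand extends analytically to the disc of radius $s_1$ about the midpoint, where it is bounded by $2D/s_1$. Gauss quadrature with $n_q$ nodes thus has error $O(D2^{-n_q})$ per segment. It follows that $F(E)$ is efficiently computable, in time polynomial in $\log(1/\eta)$.

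Each bracket in Eq. (C1) lies in $[0,1]$, and differs from the step function at $\lambda_j$ by at most $\eta/|E-\lambda_j|$. Take $c_j=1$ and $\eta=\delta/(8D)$. Then

$$F(E)\le j+\tfrac18\ \text{ for }E\le\lambda_j-\delta,\qquad F(E)\ge j+\tfrac78\ \text{ for }E\ge\lambda_j+\delta .$$

Bisection against the threshold $j+1/2$ finds $\lambda_j$ to within $2\delta$.

Next take $c_j=\psi_j(n)^2$, and choose $E$ between $\lambda_{j-1}$ and $\lambda_j$, at least $\gamma/4$ from both. Then $F(E)$ gives the required partial sum to within $4\eta/\gamma$. The empty and full sums are 0 and 1. Differences of partial sums give the individual $\psi_j(n)^2$.

### 2. Moduli of the merge entries

Let $i$ belong to $L$, and use the notation of Eq. (3). From $(z-J_I)\phi_i=(z-d_i)\phi_i-hu_i|k+1\rangle$ we obtain

$$\sum_{j'}\frac{U_{ij'}^2}{z-\lambda_{j'}}=\langle\phi_i|G_I(z)|\phi_i\rangle=\frac1{z-d_i}+\frac{h^2u_i^2\,G_I(z)_{k+1,k+1}}{(z-d_i)^2}.$$

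Take $z=\lambda_j+\mathrm i\eta$. Multiplied by $\mathrm i\eta$, the left side equals $U_{ij}^2$ to within $\eta/\gamma$. Errors in $\lambda_j$, $d_i$ and $u_i^2$ are amplified on the right side by at most a polynomial in $1/\eta$ and $\|J\|$. Thus $U_{ij}^2$ is efficiently computable, and so is $|U_{ij}|$. The rows of $R$ follow by reflection.

### 3. Signs of the merge entries

Define the polynomials $p_n(\lambda)=\chi_{[x,n-1]}(\lambda)/(h_{x+1}\cdots h_n)$, so that $\psi_j(n)=\psi_j(x)p_n(\lambda_j)$. By strict interlacing, the last component of an eigenvector of rank $j$ on $I$ has sign $(-1)^{|I|-1-j}$. The same rule holds on $L$.

The vector $\mathbf p=(p_x,\dots,p_k)$ satisfies $(\lambda-J_L)\mathbf p=h\,p_{k+1}|k\rangle$. Take the inner product with $\phi_i$, cancel the polynomial factor $\lambda-d_i$, and set $\lambda=\lambda_j$. For a row of $L$, this gives

$$U_{ij}=\frac{\psi_j(x)\phi_i(k)}{h_{x+1}\cdots h_k}\prod_{i'\ne i}(\lambda_j-d_{i'}).$$

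For a row of $R$, reflection gives

$$U_{ij}=\frac{\psi_j(y)\phi_i(k+1)}{h_{k+2}\cdots h_y}\prod_{i'\ne i}(\lambda_j-d_{i'}).$$

Each product runs over the same half as $i$. The signs of the prefactors are known. It remains to count the $i'\ne i$ in that half with $d_{i'}>\lambda_j$. We do this by binary search, with eigenvalues computed to within $\theta/2$ for some $\theta<\gamma/4$.

The count can be wrong only if $|\lambda_j-d_{i'}|\le\theta$ for some such $i'$. We show that $U_{ij}$ is then negligible, again taking the half to be $L$.

Equation (3) gives $h|u_{i'}v_j|\le\theta$. The vector $\phi_{i'}$ vanishes at $k+1$, so its component orthogonal to $\psi_j$ has norm at least $|v_j|$. By separation,

$$\gamma|v_j|\le\|(J_I-\lambda_j)\phi_{i'}\|\le\theta+h|u_{i'}| .$$

Multiplying by $|v_j|\le1$ yields $v_j^2\le2\theta/\gamma$. Separation also gives $|\lambda_j-d_i|\ge\gamma/2$. Using Eq. (3) once more,

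$$|U_{ij}|\le\frac{2\|J\|}{\gamma}\sqrt{\frac{2\theta}{\gamma}} .$$

This is below $2^{-p-2}$ for some $\theta$ of polynomial bit length. A wrong sign then changes the result by less than $2^{-p-1}$, which completes the proof of Lemma 3. ∎

## References

1. N. Fitzpatrick, H. Apel and D. Muñoz Ramo, *Evaluating low-depth quantum algorithms for time evolution on fermion-boson systems*, arXiv:2106.03985.
2. G. H. Low and I. L. Chuang, Phys. Rev. Lett. **118**, 010501 (2017).
3. D. W. Berry, G. Ahokas, R. Cleve and B. C. Sanders, Commun. Math. Phys. **270**, 359 (2007).
4. A. H. Rubin *et al.*, arXiv:2404.03861; A. N. Sims *et al.*, arXiv:2501.18522; S. Sarkar, R. Gharat, N. Nguyen and G. Brennen, arXiv:2611.14398.
5. Y. Atia and D. Aharonov, Nat. Commun. **8**, 1572 (2017).
6. S. Gu, R. D. Somma and B. Şahinoğlu, *Fast-forwarding quantum evolution*, Quantum **5**, 577 (2021).
7. D. Bacon, I. L. Chuang and A. W. Harrow, Phys. Rev. Lett. **97**, 170502 (2006).
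8. S. Jain, V. Iyer, R. D. Somma, N. Bao and S. Jordan, *Efficient quantum Hermite transform*, arXiv:2510.04929.
9. V. Iyer, S. Jain, S. Jordan and R. Somma, arXiv:2602.15180.
10. A. Prakash, S. H. Sureshbabu, D. Herman and S. Chakrabarti, *Quantum algorithms for orthogonal polynomial transforms*, arXiv:2610.03581.
11. A. Prakash, S. Sureshbabu, A. Buts and S. Chakrabarti, *An efficient quantum Fourier transform over SU(2)*, arXiv:2612.17727.
12. *Efficient quantum Hahn transform*, arXiv:2612.12199; *Efficient quantum Hahn and Jacobi transforms via Clebsch–Gordan coupling*, arXiv:2612.37284; *Quantum Fourier transforms over unitary groups*, arXiv:2612.37677.
13. H. Apel and B. Şahinoğlu, *Quantum fast-forwarding fermion-boson interactions via the polaron transform*, arXiv:2601.17732.
14. N. M. Bogoliubov, R. K. Bullough and J. Timonen, J. Phys. A **29**, 6305 (1996).
15. D. Braak, Phys. Rev. Lett. **107**, 100401 (2011).
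16. J. J. M. Cuppen, Numer. Math. **36**, 177 (1981); M. Gu and S. C. Eisenstat, SIAM J. Matrix Anal. Appl. **16**, 172 (1995).
17. Q. T. Nguyen, B. T. Kiani and S. Lloyd, Quantum **6**, 876 (2022).
18. F. Wegner, Z. Phys. B **44**, 9 (1981).
19. P. A. Braun, Rev. Mod. Phys. **65**, 115 (1993); J. Bremer, Appl. Comput. Harmon. Anal. **44**, 312 (2018).
20. L. Grover and T. Rudolph, arXiv:quant-ph/0208112.
21. A. M. Childs and N. Wiebe, Quantum Inf. Comput. **12**, 901 (2012).
22. D. W. Berry, A. M. Childs, R. Cleve, R. Kothari and R. D. Somma, in *Proceedings of the 46th ACM Symposium on Theory of Computing* (2014), p. 283.
23. V. Y. Pan, J. Symb. Comput. **33**, 701 (2002).
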